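\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\def\p{\partial}
\def\Q{\mathbb Q}

\begin{document}

\title{Product disks, homology and large cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an irreducible, non-fibered knot manifold. We give a new bound on the degree past which all cyclic covers of $M$ are large. For a knot of genus $g$ the bound is $4g$ if the Alexander polynomial has degree at least $2g-2$, and is at most $\max\{4g,5g-2\}$ in general. The bound of Cooper and Long is $6g-2$. For tunnel number one manifolds we obtain a bound which needs no $m$-lift condition. Examples show that $4g$ is optimal, in every genus, for surfaces which miss a lift of the Seifert surface, and is optimal for all surfaces in genus one.
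\end{abstract}

\section{Introduction}

A \textit{knot manifold} is a compact, connected, orientable 3-manifold bounded by one torus. A 3-manifold is \textit{large} if some closed incompressible surface in it is not boundary parallel. We ask how soon the cyclic covers $M_n$ of a non-fibered knot manifold $M$ become large.

Freedman and Freedman \cite{FF} showed that $M_n$ is large for all sufficiently big $n$. Cooper and Long \cite{CL} made this effective: for a Seifert surface of genus $g$ with connected boundary, $n\ge 6g-2$ suffices (see \cite[Theorem 3.2]{Re} for this formulation). Masters, Menasco and Zhang \cite{MMZ} treated manifolds of tunnel number one. If the 2-handle has width $k$ and satisfies their \textit{$m$-lift condition}, then $M_n$ is large for $n\ge\max\{m+k-1,2k-2\}$. They verified the condition by computer for census manifolds.

We lower the bound of Cooper and Long for every $g\geq 2$. Under a mild assumption on the Alexander polynomial we reach $4g$, and in tunnel number one we reach $2k-2$ with no $m$-lift condition. There is a corresponding statement about Dehn filling.

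We start, as in \cite{CL}, by stacking copies of the complement of a Seifert surface and watching the product region shrink. For other forms of this method see \cite{Li}, \cite{BCSZ}. It loses time while the Euler characteristic of the product region is constant. We show that this can happen only at the start, and only when the complement of the product region consists of solid tori. The main new step is a homological argument which makes a compressing disk miss the cores of these solid tori.

Two questions are left open. In one degenerate situation (Proposition \ref{nonprod}(b)) our bound has an extra term, which we do not know to be necessary. Also, beyond genus one, our examples do not exclude closed essential surfaces which meet every lift of the Seifert surface.

\section{Definitions, notation, and statement of results}\label{defs}

Homology has rational coefficients unless we say otherwise. Let $M$ be an irreducible, non-fibered knot manifold. If $b_1(M)>1$ then $M$ contains a closed non-separating surface, so we assume $b_1(M)=1$. The atoroidal Seifert fibered knot manifolds all fiber over the circle. So by Thurston's hyperbolization theorem, $M$ is hyperbolic or contains an essential torus. In the second case every finite cover is large. \textit{From now on $M$ is hyperbolic.}

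Let $\phi:\pi_1M\to\mathbb Z$ be onto, let $M_n$ and $M_\infty$ be the corresponding cyclic covers, and let $t$ generate the deck group of $M_\infty$. Choose a connected, incompressible, Thurston norm minimizing surface $R$ dual to $\phi$, with coherently oriented boundary. Let $R$ have genus $g$ and $b$ boundary components, and let $\Delta$ be the Alexander polynomial, so that $\deg\Delta=\dim H_1(M_\infty)$. Set
$$r=b_1(R)=2g+b-1=\|\phi\|+1\ge2,\qquad \delta=r-\deg\Delta\geq 0 .$$
Let $\kappa=\lfloor\delta/2\rfloor$ if $b>1$, and $\kappa=\min\{\lfloor\delta/2\rfloor,\lfloor g/2\rfloor\}$ if $b=1$. Our bound is
$$c(M)=2r+2\max\{0,\kappa-1\}.$$

Let $R_i=t^iR_0$ be the lifts of $R$ to $M_\infty$, and let $N_{[i,j]}$ be the part of $M_\infty$ between $R_i$ and $R_j$. It is irreducible and $\pi_1$-injective in $M_\infty$. Its \textit{vertical boundary} is $N_{[i,j]}\cap\p M_\infty\cong\p R\times I$. Write $N_n=N_{[0,n]}$, $N=N_1$ and $S_n=\p N_n$. The surface $S_n$ is connected and has genus $r$.

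\begin{thm}\label{cyclic}
If $n\ge c(M)$, then $S_n$ is incompressible in $N_n$, and $M_n$ is irreducible and large.
\end{thm}

Putting $b=1$ and $r=2g$ gives:

\begin{cor}
The $n$-fold cyclic cover of the exterior of a non-fibered knot of genus $g$ in $S^3$ is large for $n\ge\max\{4g,5g-2\}$. If $\deg\Delta\ge2g-2$ (for example, if the knot is alternating), or if $g\le3$, it is large for $n\ge4g$.
\end{cor}

Suppose $M$ has tunnel number one, so it is a genus 2 handlebody $H$ with a 2-handle $E$ attached. As in \cite{MMZ}, take a disk in $H$ dual to $\phi$. Its lifts cut the pre-image of $H$ in $M_\infty$ into a chain of solid tori. The \textit{width} $k$ is the number of these solid tori met by a lift of $\p E$.

\begin{cor}\label{tunnel}
If $M$ has tunnel number one, then $M_n$ is large for $n\ge\max\{2k-2,\,3k-5-\deg\Delta\}$. In particular, $n\geq 2k-2$ suffices when $\deg\Delta\ge k-3$.
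\end{cor}

When $\deg\Delta<k-3$ and the $m$-lift condition holds for a small $m$, the bound of \cite{MMZ} can be the lower of the two.

\begin{thm}\label{surgery}
If $\alpha$ is a slope on $\p M$ with $|\phi(\alpha)|\ge2c(M)$, then the Dehn filling $M(\alpha)$ has a Haken cyclic cover.
\end{thm}

In the notation of \cite{MMZ}, this applies to $M(np/q)$ for all $p\ge2$ and $n\ge c(M)$. Finally, the term $2r$ cannot be lowered.

\begin{thm}\label{sharp}
(a) For every $r\ge2$ there is a hyperbolic, non-fibered, tunnel number one knot manifold with $b_1=1$, $\|\phi\|=r-1$ and $c(M)=2r$, for which $N_{2r-1}$ is a handlebody. Thus no closed essential surface in $M_{2r-1}$ misses a lift of $R$.\\
(b) There are infinitely many such manifolds with $g=b=1$ for which $M_3$ is not large.
\end{thm}

\section{Background on 3-manifolds and free products}

\begin{lem}\label{hom}
We have $H_2(N_{[i,j]})=0$, and $H_1(R_0)\to H_1(M_\infty)$ is onto.
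\end{lem}

\begin{proof}
Since $b_1(M)=1$, the space $H_1(M_\infty)$ is finite dimensional \cite{Mi}. Since $M$ collapses to a 2-complex with $\chi=0$, the module $H_2(M_\infty)$ is free of rank zero over $\Q[t^{\pm1}]$. The first claim follows by Mayer--Vietoris. A compact set carries $H_1(M_\infty)$, and it has translates on both sides of $R_0$. This gives the second claim.
\end{proof}

The next facts are standard for hyperbolic manifolds. Part (a) follows from Scott's core theorem, and part (b) uses that $\phi$ is non-zero on $\pi_1\p M$.

\begin{lem}\label{groups}
(a) A finitely generated subgroup of $\pi_1M$ with $\chi\ge0$ is abelian or has finite index.\\
(b) Abelian subgroups of $\ker\phi$ are cyclic.\\
(c) If $\gamma$ conjugates a non-trivial power of $u$ to a power of $u$, then $\gamma$ commutes with $u$.\qed
\end{lem}

A \textit{free splitting} of a group is an action on a tree with trivial edge stabilizers. An element or subgroup is \textit{elliptic} if it fixes a vertex. We use the relative form of Grushko's theorem (see \cite{GL}).

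\begin{thm}\label{grushko}
Let $\mathcal U$ be a finite subset of a finitely generated group $G$, with $1\notin\mathcal U$. Then $G=B_1*\cdots*B_m*F$, with $F$ free and each $B_\nu$ non-trivial, so that each element of $\mathcal U$ is conjugate into some $B_\nu$, and each $B_\nu$ is elliptic in every free splitting of $G$ in which all elements of $\mathcal U$ are elliptic.\qed
\end{thm}

A \textit{window} in $N_{[i,j]}$ is a submanifold $P\times I$ which meets $\p N_{[i,j]}$ exactly in $P\times\{0\}\subset R_i$, $P\times\{1\}\subset R_j$ and the whole vertical boundary $\p R\times I$. We require that each component of $P$ meet $\p R$, and that no component of $R_i-P$ be a disk. Characteristic submanifold theory (\cite{JS}, \cite{Jo}) gives:

\begin{thm}
There is a maximal window in $N_{[i,j]}$, into which every window can be isotoped.\qed
\end{thm}

A window is built from the vertical boundary by adding vertical disks. Since the $R_l$ are incompressible, we may isotope it to meet each intermediate $R_l$ in a level surface. It then restricts to a window in every smaller $N_{[i',j']}$.

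\section{Windows in non-fibered manifolds}

Let $P_j\subset R_0$ be the bottom of the maximal window of $N_j$, let $U_j=\overline{R_0-P_j}$, and set $x_j=-\chi(U_j)$. Then $0\le x_1\le x_2\le\cdots\le r-1$.

\begin{lem}\label{grow}
If $0<x_j<r-1$, then $x_{j+1}>x_j$.
\end{lem}

\begin{proof}
Suppose $x_{j+1}=x_j$. For a surface $U$, let $\hat U$ be the union of its components of negative Euler characteristic. Let $W=P\times I$ be the maximal window of $N_{j+1}$, and put $U^i=\overline{R_i-W}$.

We may assume $W\cap R_0\subset P_j$. The difference of these two surfaces has $\chi=0$ and no disk components, so it consists of annuli. None of these is a component of $P_j$, since each component of $P_j$ meets $\p R$. So each is a collar of a boundary curve of $U_j$ or a component of $U^0$. Hence $\hat U^0$ is isotopic to $\hat U_j$. The same argument in $N_{[1,j+1]}$ shows that $\hat U^1$ is isotopic to $t\hat U_j$. We may therefore assume $\hat U^1=t\hat U^0$.

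Take $\overline{N-W}$ and push the annular components of $U^0$ and $U^1$ into the interior of $N$. The result projects to a submanifold $X\subset M$ whose boundary is a union of annuli, hence of tori. Some component $X_0$ of $X$ contains a component of $\hat U^0$, so its fundamental group has non-abelian image in $\pi_1M$. Since $x_j<r-1$, a level surface of $W\cap N$ has a component $P'$ with the same property, and the interior of $P'$ misses $X$.

Every torus in $M$ separates, so a torus of $\p X_0$ separates $X_0$ from $P'$. But a torus in $M$ is boundary parallel, bounds a solid torus, or lies in a ball. In each case one of its sides has abelian image in $\pi_1M$, a contradiction.
\end{proof}

The next lemma is the outermost arc argument of Cooper and Long.

\begin{lem}\label{outer}
If $x_j=r-1$, then $S_n$ is incompressible in $N_n$ for $n\ge2j$.
\end{lem}

\begin{proof}
Otherwise choose a compressing disk $D$ whose boundary crosses the vertical boundary in as few vertical arcs as possible. There is at least one, as $R_0$ and $R_n$ are incompressible. By minimality, the arcs of $\p D$ in $R_0$ and $R_n$ are essential. Remove the circles of $D\cap R_j$. An outermost arc of $D\cap R_j$ cuts off a disk which gives a window with $\chi(P)<0$ in $N_{[0,j]}$ or in $N_{[j,n]}$. This contradicts $x_j=r-1$.
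\end{proof}

Now let $W=P\times I$ be any window in $N_{[i,j]}$ with $\chi(P)=\chi(R)$, so that $R_i-P$ consists of annuli. The components of $\overline{N_{[i,j]}-W}$ are irreducible, $\pi_1$-injective and bounded by tori. By Lemma \ref{groups}(b) they are solid tori. Such a solid torus $V$ meets each of $R_i$ and $R_j$ in the same number $s(V)\ge1$ of annuli, which wind $\mu(V)\ge1$ times around it. By excision,
\begin{equation}\label{count}
\dim H_1(N_{[i,j]},R_i)=\dim H_2(N_{[i,j]},R_i)=\sum_V\,(s(V)-1),
\end{equation}
and the same holds relative to $R_j$.

If $x_1=0$, we apply this to the maximal window of $N$ and call the number in (\ref{count}) $\sigma$. There is at least one solid torus, since $M$ is not fibered. By maximality none has $s=\mu=1$. Fix one of them, $V$, with core $u$. Let $u_i=t^{i-1}u\subset N_{[i-1,i]}$.

\begin{lem}\label{cores}
Suppose $x_1=0$, and $b=1$ or $\sigma=0$. If $i\ne j$, no non-trivial power of $u_i$ is homotopic in $M_\infty$ to a power of $u_j$.
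\end{lem}

\begin{proof}
Let $\lambda$ be a component of $\p R$. First, $P_1$ has no annular component. If $b=1$, this holds because $P_1$ is connected. If $\sigma=0$, then every solid torus has $\mu\ge2$, and such a component would make $\lambda$ a proper power in $\pi_1M$, which it is not.

So no non-trivial power of $\lambda$ is homotopic in $P_1$ into $\p U_1$. Therefore such a power is not homotopic in $N$ into $V$, and any loop in $R_0\cup R_1$ which is homotopic to it in $N$ is peripheral in $R_0\cup R_1$. By cutting a homotopy along the $R_l$, we see that it is not homotopic in $M_\infty$ into any translate of $V$.

If the lemma fails, then by Lemma \ref{groups}(c) the element $u$ commutes with some $\gamma$ having $\phi(\gamma)\ne0$. Then $\langle u,\gamma\rangle\cong\mathbb Z^2$ is peripheral, so $u$ is conjugate to a power of $\lambda$. This is a contradiction.
\end{proof}

\section{Proof that $S_n$ is incompressible if $x_1>0$ or $\sigma>0$}

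\begin{pro}\label{nonprod}
(a) If $x_1>0$, then $S_n$ is incompressible in $N_n$ for $n\ge2r-2$.\\
(b) If $x_1=0$ and $\sigma>0$, the same holds for $n\ge2r+2\kappa-2$.
\end{pro}

\begin{proof}
(a) Lemma \ref{grow} gives $x_{r-1}=r-1$. Now apply Lemma \ref{outer}.

(b) We show that $x_q=0$ implies $q\le\kappa$. Then $x_{\kappa+1}>0$, so $x_{\kappa+r-1}=r-1$, and Lemma \ref{outer} finishes the proof.

Let $W$ be the maximal window of $N_q$. Its complement meets each of $R_0,\dots,R_q$ in the same number $a$ of annuli. By (\ref{count}) it meets each $N_{[i-1,i]}$ in $a-\sigma$ solid tori. An incompressible annulus in a solid torus separates. So the number of components of $N_q-W$ is
$$\nu=q(a-\sigma)-(q-1)a=a-q\sigma .$$
By (\ref{count}) and Lemma \ref{hom}, the kernel of $H_1(R_0)\to H_1(N_{[0,q]})$ has dimension $a-\nu=q\sigma$. So does the kernel of $H_1(R_0)\to H_1(N_{[-q,0]})$. These kernels meet trivially, because $H_2(N_{[-q,q]})=0$. Both die in $H_1(M_\infty)$, so Lemma \ref{hom} gives $\delta\ge2q\sigma\ge2q$.

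If $b=1$, then $P_q$ is connected, so $a\le g$. The curves $u_1,\dots,u_q$ can be isotoped into $N_q-W$, and by Lemma \ref{cores} they lie in different components. Hence $g\ge\nu+q\sigma\ge2q$.
\end{proof}

\section{Proof that $S_n$ is incompressible if $x_1=\sigma=0$}

In this section $x_1=\sigma=0$. Thus $s(V)=1$ and $\mu=\mu(V)\ge2$. By (\ref{count}) we may identify every $H_1(R_i)$ and $H_1(N_{[i,j]})$ with $\mathcal H=H_1(M_\infty)$, which has dimension $r$.

The core of $V\cap R_0$ is non-zero in $H_1(R_0)$, since every component of $P_1$ meets $\p R$. So $u_i\ne0$ in $\mathcal H$. Let $Z\subset\mathcal H$ be the span of all the $u_i$, and let $h=\dim Z$, so that $1\le h\le r$. Since $u_{i+1}=tu_i$, any $h$ consecutive $u_i$ form a basis of $Z$.

\begin{lem}\label{miss}
Let $n\ge2h$, and let $D$ be a compressing disk for $S_n$ in $N_n$. Then each of $u_1,\dots,u_n$ has a non-trivial power which is homotopic into $N_n-D$.
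\end{lem}

\begin{proof}
Isotope $D$ to meet $R_0,\dots,R_n$ transversely in arcs. These cut $D$ into \textit{regions}, each a disk in some $N_{[i-1,i]}$. Co-orient $D$. An arc $\alpha\subset R_i$ then defines a linear functional on $\mathcal H=H_1(R_i)$ by intersection number. For a region $\Omega\subset N_{[i-1,i]}$ we have
\begin{equation}\label{plain}
\sum_{\alpha\subset\Omega\cap R_{i-1}}\alpha=\sum_{\alpha\subset\Omega\cap R_i}\alpha ,
\end{equation}
since both sides compute intersection with $\Omega$.

We need a second relation. Let $V_i=t^{i-1}V$, let $d$ be the core of $V_i\cap R_i$, and put $N'=\overline{N_{[i-1,i]}-V_i}\cup R_i$. Then $A=N'\cap V_i$ is an annulus with core $d$, and
$$\pi_1N_{[i-1,i]}=\pi_1N'*_{d=u_i^\mu}\langle u_i\rangle .$$
Let $\mathcal L$ be the rank one complex local system on $N_{[i-1,i]}$ which is trivial on $N'$ and has holonomy $e^{2\pi\sqrt{-1}/\mu}\neq 1$ around $u_i$. Since $H_1(V_i;\mathcal L)=0$, the class of $d$ vanishes in $H_1(N_{[i-1,i]};\mathcal L)$. Intersecting $d$ with the disk $\Omega$, over which $\mathcal L$ is trivial, gives
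\begin{equation}\label{twisted}
\sum_{\alpha\subset\Omega\cap R_i}\zeta_\alpha\,\alpha(u_i)=0
\end{equation}
for some roots of unity $\zeta_\alpha$. All of this holds equally with $R_{i-1}$ in place of $R_i$.

Now define subspaces of $\mathcal H$ by
$$Z_i=\mathrm{span}(u_1,\dots,u_i)\cap\mathrm{span}(u_{i+1},\dots,u_n),\qquad 0\le i\le n .$$
We have $Z_0=Z_n=0$. If $1\le i\le n-h$, then $Z_i=Z_{i-1}+\Q u_i$. If $i>n-h$, then $i-1\ge h$, and $Z_{i-1}=Z_i+\Q u_i$. Call an arc in $R_i$ \textit{bad} if it does not vanish on $Z_i$.\\

\noindent\textit{Claim:} There are no bad arcs.\\

\noindent\textit{Proof of Claim:} The arcs in $R_0$ and $R_n$ are not bad. The other arcs are the edges of a finite tree whose vertices are the regions. So if there is a bad arc, some region $\Omega\subset N_{[i-1,i]}$ has exactly one bad arc $\alpha_0$. By symmetry we may assume $Z_i=Z_{i-1}+\Q u_i$. All other arcs of $\Omega$ vanish on $Z_{i-1}$, so by (\ref{plain}) $\alpha_0$ does too. Hence $\alpha_0\subset R_i$ and $\alpha_0(u_i)\ne0$. But the other arcs of $\Omega\cap R_i$ vanish on $u_i$. This contradicts (\ref{twisted}), and proves the claim.\\

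Fix $i$. By symmetry assume $u_i\in Z_i$. By the claim, $d$ is homologous in $R_i$ to a cycle $z$ in $R_i-D$. Put $C=N_{[i-1,i]}-D$. The class of $z$ vanishes in $H_1(N_{[i-1,i]};\mathcal L)$. Since $C$ is obtained by removing disks, it also vanishes in $H_1(C;\mathcal L)$.

Let $\tilde N$ be the disjoint union of the covers of $N_{[i-1,i]}$ corresponding to the components of $C$. Then $C$ lifts to $\tilde N$, and the lift $\tilde z$ of $z$ vanishes in $H_1(\tilde N;\mathcal L)$. Suppose that no non-trivial power of $u_i$ is homotopic into $C$. Then every component of the pre-image of $A$ is simply connected. By Mayer--Vietoris, $\tilde z$ is already null-homologous in the pre-image of $N'$. But $\mathcal L$ is trivial on $N'$. Projecting, we get $d=0$ in $H_1(N';\mathbb C)$, and so $u_i=0$ in $\mathcal H$. This is a contradiction.
\end{proof}

Let $G_j=\pi_1N_j$.

\begin{lem}\label{indec}
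If $j\ge h+r-1$, then $G_j$ is elliptic in every free splitting in which $u_1,\dots,u_j$ are elliptic.
\end{lem}

\begin{proof}
Apply Theorem \ref{grushko} to $G_j$ and $\{u_1,\dots,u_j\}$, and call the groups $B_\nu$ the \textit{factors} of $G_j$. Any non-trivial free factor $B$ of $G_j$ has $\chi(B)=1-b_1(B)$, by Lemma \ref{hom}. So by Lemma \ref{groups}, $b_1(B)\ge1$, with equality only if $B$ is cyclic. Set
$$\beta_j=\sum_\nu\,(b_1(B_\nu)-1).$$
Then $\beta_j\le r-1$, with equality exactly when $G_j$ is its own only factor. It suffices to show that $\beta_{h+1}\ge1$, that $\beta_j\le\beta_{j+1}$, and that $\beta_j=\beta_{j+1}>0$ forces $\beta_j=r-1$.

If $\beta_{h+1}=0$, all factors of $G_{h+1}$ are cyclic. The classes $u_1,\dots,u_{h+1}$ are non-zero and linearly dependent, so two of these curves are conjugate into the same cyclic factor. This contradicts Lemma \ref{cores}.

The inclusions of $N_{[0,j]}$ and $N_{[1,j+1]}$ give two injections $G_j\to G_{j+1}$. Each is an isomorphism on $H_1$, and each carries every factor of $G_j$ into a conjugate of a factor of $G_{j+1}$. For either injection, the factors carried into a given factor $B$ have total first Betti number at most $b_1(B)$. Hence $\beta_j\le\beta_{j+1}$. If equality holds, each injection matches the non-cyclic factors of $G_j$ bijectively with those of $G_{j+1}$, preserving $b_1$.

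Suppose $\beta_j=\beta_{j+1}>0$, and let $B'\subset B$ be a matched pair, after conjugation. By the Kurosh theorem, $B\cap G_j$ is a free factor of $G_j$, and $B'$ is a free factor of $B\cap G_j$. The homology of $B\cap G_j$ injects into $\mathcal H$ through $H_1(B)$, so $b_1(B\cap G_j)\le b_1(B)=b_1(B')$. Therefore $B\cap G_j=B'$.

Now $\pi_1M$ is the HNN extension of $G_{j+1}$ which identifies the two copies of $G_j$. The two bijections arrange the non-cyclic factors into circles of groups, with factors of $G_{j+1}$ at the vertices and factors of $G_j$ on the edges. Let $\Gamma$ be the fundamental group of one circle, and let $B$ be one of its vertex groups. The two edges at each vertex come from different injections, and each edge group is the full intersection of the vertex group with the corresponding copy of $G_j$. So, by the normal form theorem, $\Gamma$ embeds in $\pi_1M$ with $\Gamma\cap G_{j+1}=B$.

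Matched factors have equal Euler characteristic, so $\chi(\Gamma)=0$. Since $\Gamma$ is non-abelian, it has finite index by Lemma \ref{groups}(a). Thus the free factor $B$ has finite index in $G_{j+1}$. It follows that $B=G_{j+1}$, and $\beta_{j+1}=r-1$.
\end{proof}

\begin{pro}\label{prod}
If $x_1=\sigma=0$, then $S_n$ is incompressible in $N_n$ for $n\ge2r$.
\end{pro}

\begin{proof}
A compressing disk gives a free splitting of $G_n$ with no global fixed point. Since $n\ge2h$, Lemma \ref{miss} shows that $u_1,\dots,u_n$ are elliptic in it. Since $n\ge h+r-1$, this contradicts Lemma \ref{indec}.
\end{proof}

\section{Proof of Theorem \ref{cyclic}, Corollary \ref{tunnel} and Theorem \ref{surgery}}

\begin{proof} (of Theorem \ref{cyclic})
By Propositions \ref{nonprod} and \ref{prod}, $S_n$ is incompressible in $N_n$. Push it into the interior of $N_n$, which embeds in $M_n$. The maps $\pi_1S_n\to\pi_1N_n\to\pi_1M_\infty\to\pi_1M_n$ are injective, and $S_n$ has genus $r\ge2$, so it is essential. The manifold $M_n$ is hyperbolic, hence irreducible.
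\end{proof}

\begin{proof} (of Corollary \ref{tunnel})
Since $c(M)\le\max\{2r,3r-2-\deg\Delta\}$, it is enough to verify the known inequality $r\le k-1$. Let $Y\subset M_\infty$ be the union of $l+k-1$ consecutive solid tori of the chain and the $l$ lifts of $E$ attached to them. Then $\chi(Y)=2-k$. Also $H_2(Y)\subset H_2(M_\infty)=0$, so $\p Y$ is connected.

For large $l$ we may assume $R_0\subset Y$. Then $\p R_0$ cuts $\p Y$ into two surfaces $F_\pm$, each homologous to $R_0$ and without disk or sphere components. They embed in $M_n$ for large $n$, where $R_0$ is norm minimizing \cite[Corollary 6.13]{Ga}. Hence $2(r-1)\le-\chi(F_+)-\chi(F_-)=2k-4$.
\end{proof}

\begin{proof} (of Theorem \ref{surgery})
Let $n=|\phi(\alpha)|$ and $c=c(M)$. Filling $M_n$ along the lifts of $\alpha$ gives a cyclic cover of $M(\alpha)$. Each lift of $R$ meets each boundary torus of $M_n$ in one curve, which is a longitude of the filling solid torus. So $R_0$ and $R_c$ are joined by annuli in these solid tori, to form a closed surface whose sides are homeomorphic to $N_c$ and $N_{n-c}$. Both sides are irreducible, and both have incompressible boundary by Theorem \ref{cyclic}. So the cover is Haken.
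\end{proof}

\section{Examples}

Fix $r\ge2$ and $\mu\ge2$. Let $R$ be the double cover of a disk, branched over $r+1$ points evenly spaced around its center. The radii to these points lift to a spine of $R$ with two vertices $v_\pm$ and edges $e_j$ from $v_+$ to $v_-$, where $j\in\mathbb Z/(r+1)$. The chord between the $j$th and $(j+1)$st points lifts to a curve $c_j$, which is homotopic to $e_je_{j+1}^{-1}$ and crosses $e_j$ and $e_{j+1}$ once each. The curves $c_j$ fill $R$, and $c_j$ meets $c_{j\pm1}$ once. Rotation by one step lifts to a map $f$ which fixes $v_\pm$ and is transitive on the components of $\p R$.

Let $M(r,\mu)$ be obtained from the mapping torus of $f$ by surgery on a copy of $c_1$ in a fiber. We choose the slope so that, if $u$ is the new core, the fiber framing curve becomes $u^\mu$ and the old meridian becomes $u^{\mu-1}$. With suitable orientations, $N_{[i-1,i]}$ is then $R\times I$ surgered along $c_i$. Its bottom edges $e_j$ and top edges $e_j'$ satisfy
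$$e_ie_{i+1}^{-1}=u_i^\mu,\qquad e_i'=u_i^{\mu-1}e_i,\qquad e'_{i+1}=u_i^{\mu-1}e_{i+1},$$
and $e_j'=e_j$ for all other $j$. The manifold $N$ is a handlebody in which $R_0$ and $R_1$ are incompressible.

Let $y_i$ and $z_i$ be the top edges $e'_{i+1}$ and $e'_i$ of $N_{[i-1,i]}$. Its bottom edges $e_i$ and $e_{i+1}$ are then $y_{i-1}$ and $z_{i-r}$. The relations become
\begin{equation}\label{box}
u_i=y_{i-1}y_i^{-1},\qquad z_i=u_i^{\mu-1}y_{i-1},\qquad z_{i-r}=u_i^{1-\mu}y_i .
\end{equation}
So for $n\ge r$ the fundamental groupoid of $N_n$ at $v_\pm$ has generators $y_0,\dots,y_n$ and relations
\begin{equation}\label{rel}
u_i^{\mu-1}y_{i-1}=u_{i+r}^{1-\mu}y_{i+r},\qquad 1\le i\le n-r .
\end{equation}
Equivalently, $\pi_1N_n$ has generators $u_1,\dots,u_n$ and relators $u_i^\mu u_{i+1}\cdots u_{i+r-1}u_{i+r}^\mu$.

\begin{lem}
The manifold $M=M(r,\mu)$ is a hyperbolic, non-fibered, tunnel number one knot manifold with $b_1=1$, $\|\phi\|=r-1$ and $\delta=0$.
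\end{lem}

\begin{proof}
The presentation gives $\Delta=\mu+t+\cdots+t^{r-1}+\mu t^r$. So $M$ is not fibered, $b_1(M)=1$, the surface $R$ is norm minimizing, and $\delta=0$.

The band of $R$ around $z_0$ passes unchanged from $R_0$ to $R_{r-1}$, and sweeps out a 2-handle of $M$. Removing this handle removes the relation which identifies the two $z$-edges in (\ref{box}). What remains of the groupoid is free on one edge $y$ and the two loops swept out by $v_\pm$. So the exterior of the cocore is irreducible with free fundamental group of rank two, and is a handlebody.

An essential torus would be cut by $R$ into essential annuli. Such an annulus in $N_{[i-1,i]}$ is either vertical over a curve which misses $c_i$, or has both boundary curves parallel to $c_i$ on the same side. The second kind cannot be continued into the next piece, as $c_i$ meets $c_{i\pm1}$. So the torus is vertical over a curve missing every $c_i$, and is boundary parallel. Hence $M$ is hyperbolic, as in Section \ref{defs}.
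\end{proof}

\begin{proof} (of Theorem \ref{sharp})
(a) Take $\mu=2$ and $n=2r-1$. The relations (\ref{rel}) read
$$y_{i-1}y_i^{-1}y_{i-1}=y_{i+r}\,y_{i+r-1}^{-1}\,y_{i+r},\qquad 1\le i\le r-1 .$$
The right sides involve only $y_r,\dots,y_{2r-1}$, so the relations eliminate $y_1,\dots,y_{r-1}$ in turn. Thus $\pi_1N_{2r-1}$ is free, and $N_{2r-1}$ is a handlebody.

(b) Take $M=M(2,\mu)$. The group $\pi_1N_3=\langle u_1,u_2,u_3\mid u_1^\mu u_2u_3^\mu\rangle$ is free, so $N_3$ is a handlebody. (For genus 2 handlebodies containing several such punctured tori, compare \cite{Ts}.) We show that $M_3$ is not large for all but finitely many $\mu$.

Let $X$ be the exterior in $M_3$ of the three cores, with new boundary tori $T_1,T_2,T_3$. It does not depend on $\mu$. The filling slopes do, and they are permuted by the deck group. A closed essential surface in $M_3$, isotoped to meet the cores minimally, gives an incompressible, $\p$-incompressible surface $F\subset X$.

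Hatcher \cite{Ha} shows that such surfaces fall into finitely many families, with the following property. The boundary curves can be oriented, coherently on each torus, so that any two surfaces in one family have boundaries with total intersection number zero. Suppose $\p F\ne\emptyset$ for infinitely many $\mu$. Then two of these surfaces lie in one family, meet the same tori $T_i$, and have the same pattern of orientations. The deck group preserves orientation, so each of those tori contributes a non-zero term of the same sign. This is impossible. So we may assume that $F$ is closed.

The manifold $X$ contains three pairs of pants $\Pi_i$, obtained by cutting $R$ along $c_i$. It is the link complement which Agol associates to the closed path $c_1,c_2,c_3$ in the pants graph of $R$. By \cite[Lemma 2.3]{Ag}, a closed incompressible surface in $X$ which is not boundary parallel is obtained from parallel copies of the $\Pi_i$ by adding nested tubes along $\p X$.

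An innermost tube cannot join two adjacent copies of the same boundary curve of $\Pi_i$. If it did, an essential arc of $\Pi_i$ with both ends on that curve would sweep out a compressing disk. Hence the tubes at $T_i$ are nested about the two gaps above and below $c_i$. There are equally many curves on the two sides of $c_i$, so each tube joins the two boundary curves of a single copy of $\Pi_i$.

Thus $F$ consists of disjoint copies of lifts of $R$, tubed along $\p M_3$. Some gap on $\p M_3$ between their boundary curves is covered by no tube, and a further copy of a lift of $R$, next to that gap, misses $F$. So $F$ lies in a copy of the handlebody $N_3$, a contradiction.
\end{proof}

\end{document}
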